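\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\HH{\mathbb{H}}
\newcommand\bH{\overline{\mathbb{H}}}
\newcommand\RR{\mathbb{R}}
\newcommand\sA{\mathscr{A}}
\newcommand\sB{\mathscr{B}}
\newcommand\sC{\mathscr{C}}
\newcommand\sM{\mathscr{M}}
\newcommand\sT{\mathscr{T}}
\newcommand\sX{\mathscr{X}}
\newcommand\sY{\mathscr{Y}}
\newcommand\eps{\varepsilon}
\newcommand\jx{\langle x\rangle}
\DeclareMathOperator*{\osc}{osc}
\newcommand\step[2]{\smallskip\noindent\textbf{Step #1} (#2).}

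\begin{document}

\title[Optimal weights for degenerate-parabolic equations]{Optimal weights in the Schauder theory of degenerate-parabolic equations with unbounded coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feehan and Pop solved the Cauchy problem for parabolic equations on a half-space whose diffusion vanishes linearly on the boundary and whose $\alpha$-H\"older coefficients grow linearly, for data decaying like some power $|x|^{-p}$. We prove that their theorem holds if and only if $p\geq 1+\alpha/2$. More precisely, the source loses one power of the weight and the initial datum loses $1+\alpha/2$. Both losses are optimal, and we allow the drift and the potential to be unbounded along the boundary. The loss is caused only by regularity in time: the spatial Schauder estimate holds with no weight, even for coefficients that are merely measurable in time. We also find the exact exponents for the Heston operator.
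\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Equations whose diffusion vanishes linearly on the boundary of a half-space arise in the Heston model \cite{Heston} and in the linearization of the porous medium equation \cite{DH,Koch}. Let $d\geq2$, $\HH=\RR^{d-1}\times(0,\infty)$ and $\HH_T=(0,T)\times\HH$. We study the problem
\begin{equation}\label{eq:P}
Lu=f\ \text{ on }\HH_T,\qquad u(0,\cdot)=g\ \text{ on }\bH,
\end{equation}
where
\begin{equation}\label{eq:L}
Lu=u_t-\sA_tu,\qquad \sA_tu=x_d\,a(t,x):D^2u+b(t,x)\cdot Du+c(t,x)u.
\end{equation}
The drift points into $\HH$ along $\partial\HH$, and no boundary condition is imposed.

For coefficients that are locally $\alpha$-H\"older continuous and may grow linearly, Feehan and Pop \cite[Theorem 1.1]{FP} proved that there is an exponent $p=p(\alpha)$ such that \eqref{eq:P} is uniquely solvable, with
\begin{equation}\label{eq:FP}
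\|u\|_{\sC^{2+\alpha}(\bH_T)}\leq C\big(\|f\|_{\sC^\alpha_p(\bH_T)}+\|g\|_{\sC^{2+\alpha}_p(\bH)}\big).
\end{equation}
The subscript stands for the weight $(1+|x|)^p$. They do not compute $p$, and the value produced by their proof is unbounded as $\alpha\downarrow0$. In this article we determine how much weight is needed, and which parts of the norm of $u$ need it.

\subsection{Summary of main results}
The spaces and the conditions on the coefficients are given in Section \ref{sec:spaces}. In brief, Assumption \ref{ass} asks for a lower ellipticity bound, an upper bound on $c$, and uniform H\"older continuity in $x$ at distances up to one. On $\partial\HH$ it asks that $a$ be bounded and $b^d\geq\nu>0$. Hypothesis \ref{hyp} adds H\"older continuity in $t$. Together they are weaker than the conditions of \cite{FP}, where $b$ and $c$ must be bounded near $\partial\HH$.

A \emph{growth function} (Definition \ref{def:growth}) is a majorant $\Lambda(x)\geq1$ of the coefficients with bounded derivatives. One can always take $\Lambda=\jx:=(1+|x|^2)^{1/2}$. Under the conditions of \cite{FP} one can also take $\Lambda=1+x_d$, so that no decay is needed in directions parallel to the boundary.

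\begin{thm}[Existence and uniqueness with optimal weights]\label{thm:main}
Suppose that Assumption \ref{ass} and Hypothesis \ref{hyp} hold. Let $\Lambda$ be a growth function and $q\in\RR$. If $\Lambda^{q+1}f\in\sC^\alpha(\bH_T)$ and $\Lambda^{q+1+\alpha/2}g\in\sC^{2+\alpha}(\bH)$, then \eqref{eq:P} has exactly one solution with $\Lambda^qu\in\sC^{2+\alpha}(\bH_T)$, and
\begin{equation}\label{eq:main}
\|\Lambda^qu\|_{\sC^{2+\alpha}(\bH_T)}\leq C\big(\|\Lambda^{q+1}f\|_{\sC^\alpha(\bH_T)}+\|\Lambda^{q+1+\alpha/2}g\|_{\sC^{2+\alpha}(\bH)}\big),
\end{equation}
where $C=C(d,\alpha,\delta,\nu,K,K_1,q,T)$.
\end{thm}

For regularity in $x$ alone, nothing is lost.

\begin{thm}[Spatial Schauder estimate without loss of weight]\label{thm:space}
Suppose only that Assumption \ref{ass} holds. Let $g\in\sC^{2+\alpha}(\bH)$, and let $f$ be a Borel function with $f(t)$ bounded in $\sC^\alpha(\bH)$. Then \eqref{eq:P} has exactly one solution with $u(t)$ bounded in $\sC^{2+\alpha}(\bH)$, and
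\begin{equation}\label{eq:space}
\sup_t\|u(t)\|_{\sC^{2+\alpha}(\bH)}\leq C\Big(\sup_t\|f(t)\|_{\sC^\alpha(\bH)}+\|g\|_{\sC^{2+\alpha}(\bH)}\Big),
\end{equation}
where $C=C(d,\alpha,\delta,\nu,K,T)$ does not depend on the sizes of $b$ and $c$. The same holds with $\Lambda^qu$, $\Lambda^qf$, $\Lambda^qg$ in the norms, for any growth function $\Lambda$ and $q\in\RR$, with $C$ depending also on $K_1$ and $q$.
\end{thm}

\begin{exmp}[Heston operator]\label{ex:heston}
For $d=2$, constants $\kappa,\vartheta,\varsigma>0$, $|\varrho|<1$ and $r_0,q_0\geq0$, the operator
\[
\sA=\frac{x_2}{2}\big(\partial_1^2+2\varrho\varsigma\,\partial_1\partial_2+\varsigma^2\partial_2^2\big)+\Big(r_0-q_0-\frac{x_2}{2}\Big)\partial_1+\kappa(\vartheta-x_2)\partial_2-r_0
\]
satisfies our conditions with $\Lambda=1+x_2$.
\end{exmp}

\begin{exmp}[Coefficients unbounded along the boundary]
The operator $\sA=x_d\Delta-\sum_{i<d}x_i\partial_i+\jx\partial_d-|x|$ satisfies our conditions, but not those of \cite{FP}.
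\end{exmp}

Given $L$ and $\Lambda$, we call $(p_0,p_1)\in\RR^2$ \emph{admissible} if, for some $C$,
\[
\|u\|_{\sC^{2+\alpha}(\bH_T)}\leq C\big(\|\Lambda^{p_0}f\|_{\sC^\alpha(\bH_T)}+\|\Lambda^{p_1}g\|_{\sC^{2+\alpha}(\bH)}\big)
\]
whenever $f\in\sC^\alpha(\bH_T)$ and $g\in\sC^{2+\alpha}(\bH)$ have compact support and $u$ is the solution of \eqref{eq:P}. The exponent $1+\alpha/2$ turns out to be optimal for \emph{every} autonomous operator with unbounded coefficients.

\begin{thm}[Optimality of the exponents]\label{thm:sharp}
Suppose that the coefficients are independent of $t$ and satisfy Assumption \ref{ass}. Let $\Lambda$ be a growth function comparable to $1+|x_da|+|b|+|c|$, and suppose that it is unbounded.
\begin{enumerate}
\item[(a)] Every admissible pair has $p_1\geq1+\alpha/2$.
\item[(b)] If $x_da$ and $c$ are bounded, then $(p_0,p_1)$ is admissible if and only if $p_0\geq1$ and $p_1\geq1+\alpha/2$.
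\item[(c)] For the Heston operator and $\Lambda=1+x_2$, the pair $(p_0,p_1)$ is admissible if and only if $p_0\geq1/2$ and $p_1\geq1+\alpha/2$.
\end{enumerate}
\end{thm}

\begin{cor}[The exponent in the theorem of Feehan and Pop]\label{cor:FP}
With the assumptions and norms of \cite{FP}, the conclusion of \cite[Theorem 1.1]{FP} holds for all operators in its class with the exponent $p$ if and only if $p\geq1+\alpha/2$.
\end{cor}

Proposition \ref{prop:needed} shows that neither of the two conditions that we keep on $\partial\HH$ can be dropped from Theorem \ref{thm:main} or from Theorem \ref{thm:space}.

\subsection{Connections with previous research}
H\"older spaces for the cycloidal metric were introduced by Daskalopoulos and Hamilton \cite{DH} and by Koch \cite{Koch}. The closest earlier result is \cite[Theorem 1.1]{FP}; an elliptic theory is in \cite{FP2}. Schauder estimates for other boundary degeneracies were obtained by Dawson and Perkins \cite{DP} and Epstein and Mazzeo \cite{EM}, and more recently in \cite{AFV,DJ,JTXZ}. These works do not address the weight in \eqref{eq:FP}, and we know of no earlier determination of it.

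On $\RR^d$, Da Prato and Lunardi \cite{DL} discovered that spatial Schauder estimates can hold without weights when the drift is unbounded. Smooth unbounded coefficients are treated in \cite{Lunardi,Lorenzi}. Krylov and Priola allow unbounded H\"older lower-order coefficients with a bounded, uniformly elliptic diffusion \cite{KP}, and an unbounded diffusion that depends only on $t$ \cite{KP2}. Theorem \ref{thm:space} is a boundary-degenerate counterpart of \cite{KP} in which the diffusion may also grow.

We borrow several ideas. The maximum principle for differences, with the increments as additional variables, is Brandt's \cite{Brandt}. Localization along the flow of the drift comes from \cite{KP}, and Lemma \ref{lem:time} adapts an embedding lemma of that article. The passage from smoothing estimates to Schauder estimates follows the semigroup method of \cite{DL,Lunardi}. The Riccati formula and the convolution identity in Appendix \ref{app} are familiar for squared Bessel and affine processes \cite{SW,DFS}. We use that identity to make the boundary estimate independent of the size of the drift, in the spirit of the averaging over translations in \cite{KP2}.

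\subsection{Extensions and open questions}
The best exponent $p_0$ for an individual operator depends on the balance between drift and diffusion. We determine it only in cases (b) and (c) of Theorem \ref{thm:sharp}. We also leave open the optimal weights when $a$ grows linearly along $\partial\HH$. The proof of Proposition \ref{prop:needed} shows that the source can then lose at least $3/2$ powers.

\subsection{Outline of the article}
Section \ref{sec:spaces} sets up the spaces and the assumptions. Theorem \ref{thm:space} is proved in Section \ref{sec:space}, Theorem \ref{thm:main} in Section \ref{sec:time}, and Theorem \ref{thm:sharp} and Corollary \ref{cor:FP} in Section \ref{sec:sharp}. Appendix \ref{app} treats coefficients that depend only on time. Our proofs do not use the estimates of \cite{DH,FP}.

\subsection{Notation and conventions}
Throughout, $\alpha\in(0,1)$ and
\[
\gamma:=1+\alpha/2.
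\]
We write $x=(x',x_d)$, $u(t)=u(t,\cdot)$ and $\nabla_v\phi(x)=\phi(x+v)-\phi(x)$. The ball of radius $r$ about the origin is $B_r$. Constants $C$ may change from line to line, and $\asymp$ means comparable up to such constants. We fix $\eta\in C_c^\infty(B_1\cap\HH)$ with $\eta\geq0$ and $\int\eta=1$.

\section{H\"older spaces and conditions on the coefficients}\label{sec:spaces}

\subsection{H\"older spaces}
Put $\theta(x)=\min\{x_d,1\}$ and
\[
\sigma_0(x,z)=\frac{|x-z|}{\sqrt{x_d+z_d+|x-z|}},\qquad \sigma(x,z)=\sigma_0(x,z)+|x-z|.
\]
The function $\sigma_0$ is comparable to the cycloidal distance. For $|x-z|\leq1$ we have $|x-z|\leq\sigma\leq2|x-z|^{1/2}$, with $\sigma\asymp\sigma_0$ near $\partial\HH$ and $\sigma\asymp|x-z|$ away from it. Let $\|\cdot\|_0$ be the supremum norm on $\bH$, and set
\begin{gather*}
[\phi]_\alpha=\sup_{0<|x-z|\leq1}\frac{|\phi(x)-\phi(z)|}{\sigma(x,z)^\alpha},\qquad \|\phi\|_\alpha=\|\phi\|_0+[\phi]_\alpha,\\
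\|\phi\|_2=\|\phi\|_0+\|D\phi\|_0+\|\theta D^2\phi\|_0,\\
\|\phi\|_{2+\alpha}=\|\phi\|_\alpha+\|D\phi\|_\alpha+\|\theta D^2\phi\|_\alpha.
\end{gather*}
The spaces $\sC^\alpha=\sC^\alpha(\bH)$ and $\sC^{2+\alpha}=\sC^{2+\alpha}(\bH)$ have the norms $\|\cdot\|_\alpha$ and $\|\cdot\|_{2+\alpha}$. In the second case $\phi\in C^2(\HH)$, and $\phi$, $D\phi$, $\theta D^2\phi$ are extended to $\bH$ by continuity. Clearly
\begin{equation}\label{eq:product}
[\phi\psi]_\alpha\leq\|\phi\|_0[\psi]_\alpha+[\phi]_\alpha\|\psi\|_0,\qquad \|\phi\|_\alpha+\|\theta D\phi\|_\alpha\leq C\|\phi\|_2.
\end{equation}
Integration along the polygon through $x$, $x+he_d$, $z+he_d$, $z$, where $h=|x-z|$, gives
\begin{equation}\label{eq:path}
|\psi(x)-\psi(z)|\leq C\sigma_0(x,z)\,\|\sqrt{x_d}\,D\psi\|_0,
\end{equation}
and the same inequality with $\sigma,\theta$ in place of $\sigma_0,x_d$. Hence, for $r>0$,
\begin{equation}\label{eq:path2}
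|\psi|\leq M\ \text{ and }\ \sqrt\theta\,|D\psi|\leq M/r\quad\Longrightarrow\quad[\psi]_\alpha\leq CMr^{-\alpha}.
\end{equation}

For functions on $\bH_T$, set
\[
\{u\}(x)=\sup_{t\neq t'}\frac{|u(t,x)-u(t',x)|}{|t-t'|^{\alpha/2}},\qquad \|u\|_{\sC^\alpha(\bH_T)}=\sup_t\|u(t)\|_\alpha+\|\{u\}\|_0.
\]
The norm of $\sC^{2+\alpha}(\bH_T)$ is the sum of the $\sC^\alpha(\bH_T)$ norms of $u$, $u_t$, $Du$ and $\theta D^2u$. Up to equivalence of norms, these are the spaces of \cite[Section 2.1]{FP}, which are cycloidal for $x_d\leq1$ and Euclidean for $x_d\geq1$. The weighted norms in \eqref{eq:FP} satisfy $\|f\|_{\sC^\alpha_p(\bH_T)}\asymp\|\jx^pf\|_{\sC^\alpha(\bH_T)}$ and
\begin{equation}\label{eq:FPnorm}
\|g\|_{\sC^{2+\alpha}_p(\bH)}\asymp\|\jx^p(g,Dg,x_dD^2g)\|_\alpha\geq C^{-1}\|\jx^pg\|_{2+\alpha}.
\end{equation}
Finally, $\sX$ denotes the space of continuous $u$ with $\sup_t\|u(t)\|_{2+\alpha}<\infty$, and $\sY$ the space of Borel functions $f$ with $\sup_t\|f(t)\|_\alpha<\infty$.

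\subsection{Coefficients of the operator}
We take $a$ symmetric and put $A=\max\{x_d,1\}\,a$, so that $x_da=\theta A$. The following is in force unless we say otherwise.

\begin{assump}[Conditions in the spatial variables]\label{ass}
The functions $A,b,c$ are Borel and locally bounded on $\bH_T$. There are $\delta,\nu,K>0$ such that, for every $t$:
\begin{enumerate}
\item $A\geq\delta I$ and $c\leq K$ on $\bH$;
\item $|A|\leq K$ and $b^d\geq\nu$ on $\partial\HH$;
\item $[A(t)]_\alpha+[b(t)]_\alpha+[c(t)]_\alpha\leq K$.
\end{enumerate}
\end{assump}

\begin{hyp}[H\"older continuity in time]\label{hyp}
For $|t-t'|\leq1$ we have $\|(A,b,c)(t)-(A,b,c)(t')\|_0\leq K|t-t'|^{\alpha/2}$.
\end{hyp}

By (3), the coefficients grow at most linearly. By (2) and (3), also $|A|\leq CK(1+x_d)$ and $b^d\geq-CK(1+x_d)$.

\begin{defn}[Growth functions]\label{def:growth}
A \emph{growth function} is a function $\Lambda\in C^3(\bH)$, $\Lambda\geq1$, such that for some $K_1$
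\[
|D^k\Lambda|\leq K_1\quad(k=1,2,3),\qquad |A|+|b|+|c|\leq K_1\Lambda.
\]
\end{defn}

\begin{rmk}[Comparison with the conditions of Feehan and Pop]\label{rmk:FP}
After a change of constants, \cite[Assumption 2.2]{FP} implies Assumption \ref{ass} and Hypothesis \ref{hyp}. It also bounds $b$ and $c$ on $\partial\HH$, which makes $1+x_d$ a growth function. For time-independent coefficients, a growth function as in Theorem \ref{thm:sharp} is given by $\Lambda(x)=1+\int(|A|+|b|+|c|)(x+z)\eta(z)\,dz$.
\end{rmk}

Problem \eqref{eq:P} is understood in the form
\[
u(t,x)=g(x)+\int_0^t(\sA_su+f)(s,x)\,ds,\qquad(t,x)\in\bH_T.
\]
For $u\in\sX$ and $f\in\sY$, the integrand is locally bounded and locally equicontinuous in $x$. Thus $u_t=\sA_tu+f$ for all $x\in\bH$ once $t$ lies outside a single null set.

A \emph{characteristic} ending at $(t_1,x^1)\in\bH_T$ is a Lipschitz curve $X:[0,t_1]\to\bH$ with
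\begin{equation}\label{eq:char}
\dot X=-b(t,X),\qquad X(t_1)=x^1.
\end{equation}
One always exists. Extend $b$ by $b(t,x',0)$ for $x_d<0$ and apply Carath\'eodory's theorem. Since $\dot X_d<0$ wherever $X_d<0$, a curve that has left $\bH$ cannot return to it, so $X(t)\in\bH$ for $t\leq t_1$. For a growth function $\Lambda$ we have $|\frac{d}{dt}\Lambda(X)|\leq C\Lambda(X)$, and hence $\Lambda(X(t))\asymp\Lambda(x^1)$.

\begin{lem}[Conjugation by weights]\label{lem:conj}
For $q\in\RR$, the operator $v\mapsto\Lambda^qL(\Lambda^{-q}v)$ has the form \eqref{eq:L}, satisfies Assumption \ref{ass}, and has $\Lambda$ as a growth function. It satisfies Hypothesis \ref{hyp} if $L$ does. The new constants depend only on the old ones, $d$ and $q$.
\end{lem}

\begin{proof}
Let $\varphi=-q\log\Lambda$. The matrix $A$ is unchanged, and $b,c$ become
\[
b+2\theta AD\varphi,\qquad c+b\cdot D\varphi+\theta A:(D^2\varphi+D\varphi\otimes D\varphi).
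\]
Since $|D^k\varphi|\leq C/\Lambda$ for $k=1,2,3$, the added terms are bounded and inherit the H\"older bounds of the coefficients. The drift is unchanged on $\partial\HH$.
\end{proof}

\section{Existence, uniqueness and spatial regularity}\label{sec:space}

In this section we prove Theorem \ref{thm:space}. After some interpolation inequalities and a maximum principle, we prove an interior estimate in which the sizes of the coefficients play no role. We then carry it to the boundary along characteristics.

\subsection{Boundary behavior and interpolation inequalities}
For $0<r\leq1$, let
\[
\ell(x)=\frac r2\Big(\frac{x_d}{1+x_d}+r^2\Big)^{1/2},\qquad E_r(x)=\{z:|z-x|\leq\ell(x),\ z_d\geq x_d\}.
\]
Then $\ell\leq1$, $\ell\asymp r(r+\sqrt\theta)$, $|D^k\ell|\leq C_k\ell^{1-k}$, and $\sigma(x,z)\leq Cr$ for $z\in E_r(x)$.

\begin{lem}[Interpolation and smoothing]\label{lem:interp}
Let $\phi\in\sC^{2+\alpha}$ and $0<r\leq1$. Then $\theta D^2\phi=0$ on $\partial\HH$, and
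\begin{gather}
\ell(x)|D\phi(x)|+r^2|\theta D^2\phi(x)|\leq C\Big(\osc_{E_r(x)}\phi+r^{2+\alpha}\|\phi\|_{2+\alpha}\Big),\label{eq:local}\\
\|\phi\|_2\leq C\big(r^\alpha\|\phi\|_{2+\alpha}+r^{-2}\|\phi\|_0\big),\label{eq:int2}\\
\|\phi\|_\alpha\leq C\big(r^2\|\phi\|_{2+\alpha}+r^{-\alpha}\|\phi\|_0\big).\label{eq:inta}
\end{gather}
Moreover, for every $\phi\in\sC^\alpha$ there is $\phi_r\in\sC^{2+\alpha}$ with
\begin{equation}\label{eq:smooth}
\|\phi-\phi_r\|_0\leq Cr^\alpha\|\phi\|_\alpha,\qquad\|\phi_r\|_{2+\alpha}\leq Cr^{-2}\|\phi\|_\alpha.
\end{equation}
\end{lem}

\begin{proof}
Let $N=\|\phi\|_{2+\alpha}$. If $\theta D^2\phi$ had a value $M\neq0$ at $\bar x\in\partial\HH$, then $D\phi$ would diverge logarithmically along a ray from $\bar x$ in a direction $v\in\HH$ with $Mv\neq0$. Hence $\theta D^2\phi=0$ on $\partial\HH$, and $|\theta D^2\phi|\leq CN\theta^{\alpha/2}$.

If $\theta(x)\leq r^2$, this bounds the second term in \eqref{eq:local}. In this case $\phi$ differs on $E_r(x)$ from its first-order Taylor polynomial by at most $CN\ell r^\alpha\leq CNr^{2+\alpha}$. If $\theta(x)>r^2$, then for $z\in E_r(x)$
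\[
\theta(x)|D^2\phi(z)-D^2\phi(x)|\leq CNr^\alpha+CN\ell\,\theta(x)^{\alpha/2-1}\leq CNr^\alpha,
\]
so $\phi$ differs from its second-order Taylor polynomial by at most $CNr^{2+\alpha}$. In both cases \eqref{eq:local} follows from the equivalence of norms on polynomials on a half-ball. It implies \eqref{eq:int2} directly, and \eqref{eq:inta} through \eqref{eq:path2}.

For \eqref{eq:smooth}, suppose $\|\phi\|_\alpha=1$ and put
\[
\phi_r(x)=\int\phi(z)\,\ell(x)^{-d}\eta\big((z-x)/\ell(x)\big)\,dz.
\]
The $x$-derivatives of order $k\geq1$ of the kernel have integral zero and $L^1$ norm at most $C\ell^{-k}$. Thus $|\phi-\phi_r|\leq Cr^\alpha$ and $|D^k\phi_r|\leq Cr^\alpha\ell^{-k}$ for $k=1,2,3$. Now apply \eqref{eq:path2}, with $M=Cr^{\alpha-2}$, to $D\phi_r$ and $\theta D^2\phi_r$.
\end{proof}

By \eqref{eq:local}, $Du$ and $\theta D^2u$ are continuous on $\bH_T$ for every $u\in\sX$.

\subsection{Maximum principle}
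We allow $n\geq0$ additional variables $h\in\Omega=(0,h_0)^n$. When $n=0$, all references to $h$ are to be omitted.

\begin{lem}[Maximum principle]\label{lem:max}
Let $\sM=\theta A:D_x^2+b\cdot D_x+c+\beta\Delta_h$. In place of Assumption \ref{ass}, suppose that $A\geq0$, $\beta\geq0$, $c\leq K$, $|A|+|b|\leq C\jx$, and $b^d\geq0$ on $\partial\HH$. Let $w$ be continuous and bounded above on $[t_0,t_1]\times\bH\times\overline\Omega$, and Lipschitz in $t$ locally uniformly in $(x,h)$. For $h\in\Omega$, let $w$ be locally $\sC^{2+\alpha}$ in $x$ and $C^2$ in $h$.

Suppose that $w\leq0$ when $t=t_0$ or $h\in\partial\Omega$, and that for almost every $t$ we have $w_t\leq\sM w$ wherever $w>0$. Then $w\leq0$.
\end{lem}

\begin{proof}
Replacing $w$ by $e^{-Kt}w$, we may assume $c\leq0$. Choose $\lambda$ with $\sM\jx^2\leq\lambda\jx^2$. For $\eps>0$ let $\tilde w=w-\eps e^{\lambda t}\jx^2$ and $m(t)=\max_{x,h}\tilde w^+$. Then $m$ is Lipschitz and $m(t_0)=0$. For almost every $t$ with $m(t)>0$, we have at a maximum point
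\[
m'(t)=\tilde w_t\leq\sM\tilde w\leq0.
\]
If that point has $x_d=0$, the last inequality holds because $\theta D_x^2\tilde w=0$, $\partial_i\tilde w=0$ for $i<d$, and $b^d\partial_d\tilde w\leq0$. Hence $m=0$. Let $\eps\downarrow0$.
\end{proof}

In particular, every solution $u\in\sX$ of $Lu=f$ obeys
\begin{equation}\label{eq:sup}
\|u(t)\|_0\leq e^{K(t-t_0)}\Big(\|u(t_0)\|_0+(t-t_0)\sup_{t_0\leq s\leq t}\|f(s)\|_0\Big).
\end{equation}

\subsection{A priori interior estimates}
In this subsection and the next, $u\in\sX$ solves \eqref{eq:P} with $f\in\sY$. Multiplying by $e^{-Kt}$, we assume $c\leq0$. Put
\[
N=\|g\|_{2+\alpha}+\sup_t\|f(t)\|_\alpha+\sup_t\|u(t)\|_2.
\]

\begin{prop}[Interior estimate]\label{prop:int}
For $0<\rho\leq1$ there is $C=C(d,\alpha,\delta,K,\rho)$ such that
\[
|D^2u(t,x)-D^2u(t,z)|\leq CN|x-z|^\alpha\qquad\text{whenever }x_d,z_d\geq\rho.
\]
\end{prop}

\begin{proof}
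Fix unit vectors $v_1,v_2,v_3$ and let $h_0=\rho/24$. For $x_d\geq\rho/4$ and $h\in[0,h_0]^3$, put
\[
W(t,x,h)=\sum_{\epsilon\in\{\pm1\}^3}\epsilon_1\epsilon_2\epsilon_3\,u\Big(t,x+\sum_k\epsilon_kh_kv_k\Big).
\]
All the points that occur have height at least $\rho/8$. Thus
\begin{equation}\label{eq:W}
|W|\leq CNh_ih_j\quad(i\neq j),\qquad|D_xW|\leq CN|h|.
\end{equation}

\step{1}{A differential inequality} Since $A\geq\delta I$, Lemma \ref{lem:max} applies to
\[
\sM=\sA_t+\frac{\delta\theta}{3}\sum_{k=1}^3\big(\partial_{h_k}^2-v_k\otimes v_k:D_x^2\big).
\]
Each term of the sum annihilates $W$. Therefore $W_t-\sM W$ consists of differences of $f$, and of differences of $\theta A$, $b$, $c$ multiplied by values of $D^2u$, $Du$, $u$. It follows that $|W_t-\sM W|\leq CN|h|^\alpha$.

Let $\chi(x_d)$ be smooth and nondecreasing, equal to $0$ for $x_d\leq\rho/3$ and to $1$ for $x_d\geq\rho/2$. On the support of $\chi'$ we have $|A|\leq C$ and $b^d\geq-C$. In particular, $-b^d\chi'W\leq CW$ where $W>0$. With \eqref{eq:W}, this gives
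\[
(\partial_t-\sM)(\chi W)\leq CN|h|^\alpha\qquad\text{wherever }\chi W>0.
\]

\step{2}{A barrier} Let $\omega=(2+\alpha)/3<1$ and $\Phi=(h_1h_2h_3)^\omega$. If $h_1\leq h_2\leq h_3$, then
\[
-\Delta_h\Phi=\omega(1-\omega)\Phi\sum_kh_k^{-2}\geq\omega(1-\omega)h_1^{2\omega-2}h_3^\omega\geq\omega(1-\omega)h_3^\alpha,
\]
and $|W(0,x,h)|\leq CNh_1h_2h_3^\alpha\leq CN\Phi$. By symmetry, $\sM\Phi\leq-C^{-1}|h|^\alpha$ on the support of $\chi$, and $|W|\leq CN\Phi$ at $t=0$. The last bound also holds on the faces of $[0,h_0]^3$, by \eqref{eq:W}. Lemma \ref{lem:max}, applied to $\pm\chi W-C_1N\Phi$ with $C_1$ large, yields
\begin{equation}\label{eq:third}
|\nabla_{\tau v_1}\nabla_{\tau v_2}\nabla_{\tau v_3}u(t,x)|\leq CN\tau^{2+\alpha}\qquad(x_d\geq\rho,\ 0<\tau\leq h_0).
\end{equation}

\step{3}{From differences to derivatives} Let $Q_\tau=\tau^{-2}\nabla_{\tau e_i}\nabla_{\tau e_j}u(t)$. Since
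\[
Q_{2\tau}=(1+\tfrac12\nabla_{\tau e_i})(1+\tfrac12\nabla_{\tau e_j})Q_\tau,
\]
estimate \eqref{eq:third} gives $|Q_{2\tau}-Q_\tau|\leq CN\tau^\alpha$ on $\{x_d\geq\rho\}$. Summing over dyadic scales, we get $|Q_\tau-\partial_i\partial_ju|\leq CN\tau^\alpha$. If $\tau=|x-z|\leq h_0$, then \eqref{eq:third} also gives $|Q_\tau(x)-Q_\tau(z)|\leq CN\tau^\alpha$, and the assertion follows. If $|x-z|>h_0$, use $|D^2u|\leq N/\rho$.
\end{proof}

\subsection{A priori boundary and global estimates}

\begin{prop}[Global estimate]\label{prop:apriori}
Every solution $u\in\sX$ of \eqref{eq:P} with $f\in\sY$ satisfies \eqref{eq:space}.
\end{prop}

\begin{proof}
Let $U=\sup_t\|u(t)\|_{2+\alpha}$. Choose $\rho=\rho(\alpha,\nu,K)\leq1/4$ such that $b^d\geq\nu/2$ for $x_d\leq3\rho$, and let $0<\eps\leq\rho/2$. Fix $(t_1,x^1)$ with $x^1_d\leq2\rho$, and a characteristic $X$ ending there. Let $t_0\geq0$ be the least time such that $X_d\leq3\rho$ on $[t_0,t_1]$.

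Take $\zeta_0\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and put
\[
\zeta(t,x)=\zeta_0\big((x-X(t))/\eps\big),\qquad v=\zeta u.
\]
For $t\in[t_0,t_1]$, the function $v(t)$ is supported in $\{x_d\leq1\}$, where $\theta=x_d$ and $A=a$. Let $a_0,b_0,c_0$ be the values of $a,b,c$ at $(t,X(t))$, and let $\sA^0_t=x_da_0:D^2+b_0\cdot D+c_0$. Because $\zeta_t=b_0\cdot D\zeta$,
\[
v_t-\sA_t^0v=\zeta f+\zeta(\sA_t-\sA^0_t)u-2x_d\,a_0D\zeta\cdot Du-x_du\,a_0:D^2\zeta.
\]
The functions $\zeta(a-a_0)$, $\zeta(b-b_0)$ and $\zeta(c-c_0)$ have supremum norms at most $C\eps^{\alpha/2}$ and H\"older seminorms at most $C_\eps$. By \eqref{eq:product}, the right-hand side has $\sC^\alpha$ norm at most $C\eps^{\alpha/2}U+C_\eps N$.

We also have $\|v(t_0)\|_{2+\alpha}\leq C_\eps N$. This is clear if $t_0=0$. Otherwise $X_d(t_0)=3\rho$, so $v(t_0)$ is supported in $\{x_d\geq2\rho\}$ and Proposition \ref{prop:int} applies. The constant in Proposition \ref{prop:model} does not depend on the sizes of $b_0$ and $c_0$, so that proposition gives
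\[
\|v(t_1)\|_{2+\alpha}\leq C\eps^{\alpha/2}U+C_\eps N.
\]

This controls the H\"older quotients of $u$, $Du$ and $\theta D^2u$ for pairs of points at distance less than $\eps$, one of which has height at most $2\rho$. The quotients for all other pairs are at most $C_\eps N$, either trivially or by Proposition \ref{prop:int}. Thus $U\leq C\eps^{\alpha/2}U+C_\eps N$, and a small choice of $\eps$ gives $U\leq CN$. Finally, \eqref{eq:int2} and \eqref{eq:sup} remove $\sup_t\|u(t)\|_2$ from $N$.
\end{proof}

\subsection{Existence of solutions}

\begin{proof}[Proof of Theorem \ref{thm:space}]
The weighted statement follows from the unweighted one by Lemma \ref{lem:conj}. In view of \eqref{eq:sup} and Proposition \ref{prop:apriori}, only existence remains.

We shall pass to limits as follows. Suppose that $u_n$ is bounded in $\sX$, that $L_nu_n=f_n$ and $u_n(0)=g_n$, that $f_n\to f$ and $g_n\to g$ locally uniformly, and that $L_n=L$ on each bounded set for large $n$. The $u_n$ are locally equi-Lipschitz, so a subsequence converges locally uniformly to some $u\in\sX$. For each $t$, the Arzel\`a--Ascoli theorem gives local uniform convergence of $Du_n(t)$ and $\theta D^2u_n(t)$. By dominated convergence, $u$ solves \eqref{eq:P}.

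Let $\chi_n(x)=\zeta_0(x/n)$, where $\zeta_0$ is as above and $0\leq\zeta_0\leq1$. First take $g=0$ and $L_0=\partial_t-x_d\Delta-\partial_d$, which satisfies Assumption \ref{ass}. For $f\in\sY$, the functions
\[
f_n(t,x)=\chi_n(x)\int f(t,x+z/n)\eta(z)\,dz
\]
are bounded in $\sY$, and they are smooth and compactly supported in $x$. For them, formula \eqref{eq:rep} provides solutions in $\sX$. By Proposition \ref{prop:apriori} and a passage to the limit, the problem for $L_0$ is solvable for every $f\in\sY$.

Next let $L_{n,\lambda}=L_0+\lambda\chi_n(L-L_0)$ for $0\leq\lambda\leq1$. The coefficients grow at most linearly and $|D\chi_n|\leq C/n$, so these operators satisfy Assumption \ref{ass} uniformly in $n$ and $\lambda$. Moreover $\chi_n(L-L_0):\sX\to\sY$ is bounded. If $L_{n,\lambda}$ has a solution operator $S:\sY\to\sX$, then by Proposition \ref{prop:apriori} the map
\[
u\mapsto S\big(f-(\lambda'-\lambda)\chi_n(L-L_0)u\big)
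\]
is a contraction when $|\lambda'-\lambda|$ is below a threshold independent of $\lambda$. In finitely many steps we solve the problem for $L_{n,1}$. Letting $n\to\infty$ solves it for $L$.

A compactly supported $g$ is handled by considering $u-g$, since then $\sA_tg\in\sY$. For general $g$, pass to the limit from $\chi_ng$.
\end{proof}

\section{Regularity in time with optimal weights}\label{sec:time}

In this section Hypothesis \ref{hyp} holds and $\Lambda$ is a growth function. Interpolation between the spatial estimate and the equation costs $\Lambda^\gamma$, which is the right loss for the initial datum. To reduce the loss for the source to $\Lambda$, we estimate third differences in time.

\subsection{Estimates obtained by interpolation}

\begin{lem}[Regularity in time from regularity in space]\label{lem:time}
Let $u\in\sX$ solve $Lu=f$ on a subinterval of $[0,T]$, and let $N=\sup_t(\|u(t)\|_{2+\alpha}+\|f(t)\|_\alpha)$. On that interval,
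\begin{gather*}
\sup_t\|\Lambda^{-1}u_t(t)\|_\alpha\leq CN,\qquad\{u\}+\{Du\}+\{\theta D^2u\}\leq CN\Lambda^{\alpha/2},\\
\{u_t\}\leq CN\Lambda^\gamma+\{f\}.
\end{gather*}
\end{lem}

\begin{proof}
The first bound follows from the equation. For the second, fix $x$ and let $\phi=u(t)-u(t')$ and $r^2=\Lambda(x)|t-t'|$. We must show that $|\phi|+|D\phi|+|\theta D^2\phi|\leq CNr^\alpha$ at $x$. This is trivial if $r>1$. If $r\leq1$, the first bound gives $|\phi(x)|\leq CNr^2$ and $\osc_{E_r(x)}\phi\leq CNr^{2+\alpha}$, and we apply \eqref{eq:local}. The third bound follows from the second, the equation and Hypothesis \ref{hyp}.
\end{proof}

For $\phi\in\sC^{2+\alpha}$, let $P_{s,t}\phi$ be the value at time $t$ of the solution of $Lv=0$, $v(s)=\phi$. By uniqueness, $P_{r,t}P_{s,r}=P_{s,t}$. By Theorem \ref{thm:space} and \eqref{eq:sup}, these operators are uniformly bounded for both $\|\cdot\|_{2+\alpha}$ and $\|\cdot\|_0$. Using \eqref{eq:smooth}, we extend them to $\sC^\alpha$ by uniform approximation.

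\begin{lem}[Smoothing and Duhamel's formula]\label{lem:P}
For $s<t$ and $\phi\in\sC^\alpha$,
\begin{equation}\label{eq:Psmooth}
\|P_{s,t}\phi\|_{2+\alpha}\leq C(t-s)^{-\gamma}\|\phi\|_0.
\end{equation}
If $v\in\sX$ solves $Lv=F$ on $[s,T]$, where $F\in\sY$ is continuous in $t$ for the norm $\|\cdot\|_0$, then $v(t)=P_{s,t}v(s)+\int_s^tP_{r,t}F(r)\,dr$ pointwise.
\end{lem}

\begin{proof}
For \eqref{eq:Psmooth} we may assume $\phi\in\sC^{2+\alpha}$. Let $z(t)=(t-s)^\gamma P_{s,t}\phi$. By \eqref{eq:inta} with $r^2=\eps(t-s)/T$,
\[
\|Lz(t)\|_\alpha=\gamma(t-s)^{\alpha/2}\|P_{s,t}\phi\|_\alpha\leq C\eps\|z(t)\|_{2+\alpha}+C\eps^{-\alpha/2}\|\phi\|_0.
\]
Apply \eqref{eq:space} to $z$ and take $\eps$ small.

Next, for $\phi\in\sC^{2+\alpha}$ and $r<r'\leq t$, the equation gives $|P_{r,r'}\phi-\phi|\leq C_\phi(r'-r)\jx^2$. Comparison with multiples of $e^{\lambda t}\jx^2$ gives a bound of the same form for $P_{r,t}\phi-P_{r',t}\phi$. Hence $P_{r,t}\phi(x)$ is continuous in $(r,t,x)$, and by \eqref{eq:local} so are $DP_{r,t}\phi$ and $\theta D^2P_{r,t}\phi$. Fubini's theorem and uniqueness now prove the formula when $F$ is a step function of time with values in $\sC^{2+\alpha}$. The general case follows by uniform approximation and \eqref{eq:sup}.
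\end{proof}

\subsection{The endpoint estimate for the source}

\begin{prop}[Loss of one power]\label{prop:end}
Let $u\in\sX$ solve \eqref{eq:P} with $g=0$ and $\|f\|_{\sC^\alpha(\bH_T)}\leq1$. Then $\{u\}\leq C$ and $\{u_t\}\leq C\Lambda$.
\end{prop}

\begin{proof}
For $0<h\leq T$, the function $v(t)=u(t)-u(t-h)$ satisfies, on $[h,T]$,
\[
Lv=F:=f(t)-f(t-h)+(\sA_t-\sA_{t-h})u(t-h),\qquad v(h)=u(h).
\]
By Hypothesis \ref{hyp} and \eqref{eq:space}, we have $F\in\sY$ and $\|F(t)\|_0\leq Ch^{\alpha/2}$. Also $\|u(h)\|_0\leq Ch$. So \eqref{eq:sup} gives $\|v(t)\|_0\leq Ch^{\alpha/2}$, that is, $\{u\}\leq C$. By \eqref{eq:int2}, $u$ is then continuous in $t$ for $\|\cdot\|_2$, and so $F$ is continuous for $\|\cdot\|_0$. Lemma \ref{lem:P} yields
\begin{equation}\label{eq:v}
v(t)=\int_0^hP_{s,t}f(s)\,ds+\int_h^tP_{s,t}F(s)\,ds.
\end{equation}

Fix $x$, write $R=\Lambda(x)$, and let $h\leq t\leq T-2h$. For $s<t$, set
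\[
J_s\phi=(P_{s,t+2h}\phi-2P_{s,t+h}\phi+P_{s,t}\phi)(x).
\]
Clearly $|J_s\phi|\leq C\|\phi\|_0$. Lemma \ref{lem:time} on $[t,T]$ gives $|J_s\phi|\leq C(Rh)^\gamma\|P_{s,t}\phi\|_{2+\alpha}$. Consequently
\[
|J_s\phi|\leq C\min\Big\{1,\Big(\frac{Rh}{t-s}\Big)^\gamma\Big\}\|\phi\|_0,\qquad|J_s\phi|\leq C(Rh)^{\alpha/2}\|\phi\|_\alpha.
\]
The first inequality uses \eqref{eq:Psmooth}. The second is trivial if $Rh>1$; otherwise it follows from \eqref{eq:smooth} with $r^2=Rh$.

Now take the second difference of \eqref{eq:v} in $t$. The integrals over times $s>t$ contribute at most $Ch^\gamma$. Since $\gamma>1$, we obtain
\begin{align*}
&|u(t+2h,x)-3u(t+h,x)+3u(t,x)-u(t-h,x)|\\
&\qquad\leq Ch^\gamma+Ch(Rh)^{\alpha/2}+Ch^{\alpha/2}\int_0^\infty\min\{1,(Rh/\tau)^\gamma\}\,d\tau\leq CRh^\gamma.
\end{align*}
We finish with a classical consequence of Marchaud's inequality \cite[Chapter 2, \S\S8--9]{DeV}. Let $1<\gamma<2$, and let $\psi\in C[0,T]$ satisfy $|\psi|\leq M$ and $|\nabla_h^3\psi|\leq Mh^\gamma$ wherever the difference is defined. Then $\psi'$ is H\"older continuous of order $\gamma-1$, with constant $C(\gamma,T)M$. For $\psi=u(\cdot,x)$, this gives $\{u_t\}(x)\leq CR$.
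\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Uniqueness is contained in Theorem \ref{thm:space}. By linearity, we may treat $f$ and $g$ separately. We use Lemma \ref{lem:conj} and the bounds $|D^k\Lambda^{-p}|\leq C\Lambda^{-p}$ for $k\leq3$.

If $f=0$, Theorem \ref{thm:space} gives a solution such that $v=\Lambda^{q+\gamma}u\in\sX$ solves the conjugated equation. Lemma \ref{lem:time}, applied to $v$, bounds $\Lambda^qu=\Lambda^{-\gamma}v$ in $\sC^{2+\alpha}(\bH_T)$ by $C\|\Lambda^{q+\gamma}g\|_{2+\alpha}$.

If $g=0$, we take instead $v=\Lambda^{q+1}u\in\sX$. The first two bounds of Lemma \ref{lem:time} and Proposition \ref{prop:end}, applied to $v$, bound $\Lambda^qu=\Lambda^{-1}v$ in $\sC^{2+\alpha}(\bH_T)$ by $C\|\Lambda^{q+1}f\|_{\sC^\alpha(\bH_T)}$.
\end{proof}

\section{Optimality of the weights and of the assumptions}\label{sec:sharp}

The lower bounds rest on an inequality of Landau type. If $\psi\in C^1[0,T]$, $|\psi|\leq M$, and $|\psi'(t_0)|\geq8M/T$ for some $t_0$, then
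\begin{equation}\label{eq:landau}
\{\psi'\}\geq\tfrac12(4M)^{-\alpha/2}|\psi'(t_0)|^\gamma.
\end{equation}
Indeed, Taylor's formula gives $h|\psi'(t_0)|\leq2M+\{\psi'\}h^\gamma$ for $h\leq T/2$, and we take $h=4M/|\psi'(t_0)|$.

\subsection{The admissible exponents}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Increasing an exponent preserves admissibility, and $(1,\gamma)$ is admissible by Theorem \ref{thm:main}. Choose points $x^1$ with $x^1_d\geq2$ at which $R=\Lambda(x^1)$ is arbitrarily large. This is possible because $\Lambda$ is Lipschitz and unbounded. All constants below are independent of $x^1$.

\step{1}{The initial datum} Take $f=0$. Let $g$ be a cutoff function supported in $x^1+B_1$ times a quadratic polynomial, chosen so that
\[
\|g\|_{C^3}\leq C,\qquad\sA g(x^1)=(|A|+|b|+|c|)(x^1)\asymp R.
\]
Then $\|\Lambda^{p_1}g\|_{2+\alpha}\leq CR^{p_1}$, $|u|\leq C$ and $u_t(0,x^1)\asymp R$. By \eqref{eq:landau}, $\{u_t\}(x^1)\geq R^\gamma/C$. This proves (a).

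\step{2}{The source, when $A$ and $c$ are bounded} Now $|b(x^1)|\asymp R$. Let $X$ be a characteristic ending at $(T,x^1)$. Choose $\zeta\in C_c^\infty(B_{1/2})$ with $\|\zeta\|_{C^3}\leq C$ and $D\zeta(0)=b(x^1)/|b(x^1)|$. For $u=t\,\zeta(x-X(t))$ we have $u(0)=0$ and
\[
f=Lu=\zeta-t\big(\theta A:D^2\zeta+(b(x)-b(X(t)))\cdot D\zeta+c\zeta\big).
\]
Thus $\|f(t)\|_\alpha\leq C$. Since $|\dot X|\leq CR$, and $\sigma(x,z)\leq2|x-z|^{1/2}$ for $|x-z|\leq1$, we also have $\{f\}\leq CR^{\alpha/2}$. On the support of $f$ we have $\Lambda\asymp R$, so $\|\Lambda^{p_0}f\|_{\sC^\alpha(\bH_T)}\leq CR^{p_0+\alpha/2}$. On the other hand, $|u|\leq C$ and $|u_t(T,x^1)|\asymp R$, so $\{u_t\}(x^1)\geq R^{1+\alpha/2}/C$. Hence $p_0\geq1$, which proves (b).

\step{3}{The Heston operator: necessity} Repeat Step 2 with
\[
u=t\,\zeta\big((x-X(t))/\sqrt R\big).
\]
Because $a,c$ are constant and $b$ is affine, we have $|f|+|Df|\leq C$ and $|f_t|\leq C\sqrt R$. Therefore $\|\Lambda^{p_0}f\|_{\sC^\alpha(\bH_T)}\leq CR^{p_0+\alpha/4}$. Since $|u_t(T,x^1)|\asymp\sqrt R$, inequality \eqref{eq:landau} gives $\{u_t\}(x^1)\geq R^{1/2+\alpha/4}/C$. Hence $p_0\geq1/2$.

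\step{4}{The Heston operator: sufficiency} By Theorem \ref{thm:main} we may assume $g=0$. Conjugate the operator by $\Lambda^{1/2}$, and keep the same notation. The matrix $a$ is still constant, and the formulas in Lemma \ref{lem:conj} give
\[
|Db|+|c|\leq C,\qquad|D^2b|+|Dc|\leq C/\Lambda.
\]
Assuming $\|f\|_{\sC^\alpha(\bH_T)}\leq1$, we must bound $\Lambda^{-1/2}u$ in $\sC^{2+\alpha}(\bH_T)$. By Lemma \ref{lem:time}, it remains only to bound the H\"older norm of $u_t$ on $[0,T]\times(x^1+B_1)$ by $C\sqrt R$, for every $x^1$ with $R=\Lambda(x^1)$ large.

Let $s<t$ and $\tau=t-s$, and let $X$ be a characteristic ending at $(t,x^1)$. On $[0,1]\times B_1$, the function
\[
(r,y)\mapsto(P_{s,s+\tau r}\phi)(x),\qquad x=X(s+\tau r)+\sqrt{R\tau}\,y,
\]
solves an equation with diffusion $R^{-1}x_2a$, drift $\sqrt{\tau/R}\,(b(x)-b(X))$ and potential $\tau c$. This equation is uniformly parabolic, and its coefficients are uniformly bounded and Lipschitz in $(r,y)$. The classical interior Schauder estimate gives
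\[
|D^kP_{s,t}\phi(x^1)|\leq C(R\tau)^{-k/2}\|\phi\|_0,\qquad k=1,2.
\]
Insert this into Duhamel's formula for $u$, and into \eqref{eq:v}. For $x,z\in x^1+B_{\sqrt R}$ we get $|Du|\leq CR^{-1/2}$, $\{Du\}\leq CR^{-1/2}$, and
\[
|Du(t,x)-Du(t,z)|\leq C\int_0^T\min\Big\{\frac1{\sqrt{R\tau}},\frac{|x-z|}{R\tau}\Big\}d\tau\leq\frac C{\sqrt R}\Big(\frac{|x-z|}{\sqrt R}\Big)^\alpha.
\]
Also $|u|+\{u\}\leq C$, by Proposition \ref{prop:end}. In the variable $y=(x-x^1)/\sqrt R$, we therefore have
\[
u_t-R^{-1}x_2\,a:D_y^2u=b\cdot D_xu+cu+f\quad\text{on }[0,T]\times B_1,\qquad u(0)=0,
\]
with a right-hand side whose standard parabolic $C^\alpha$ norm is at most $C\sqrt R$. The classical local Schauder estimate up to the initial time \cite[Theorem IV.10.1]{LSU} bounds the parabolic $C^{2+\alpha}$ norm on $[0,T]\times B_{1/2}$ by a multiple of that norm plus $\sup|u|$. This gives the required bound for $u_t$ and proves (c).
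\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:FP}]
For $p\geq\gamma$, apply Theorem \ref{thm:main} with $\Lambda=\jx$ and $q=0$, together with Remark \ref{rmk:FP} and \eqref{eq:FPnorm}.

Conversely, the operator $\sA=\theta\Delta+\partial_d-x_d$ satisfies \cite[Assumption 2.2]{FP}. Take $f=0$ and $g=\zeta((x-Re_d)/\sqrt R)$, where $\zeta\in C_c^\infty(B_1)$ equals $1$ near the origin. By \eqref{eq:FPnorm}, $\|g\|_{\sC^{2+\alpha}_p(\bH)}\leq CR^p$. Since $|u|\leq C$ and $u_t(0,Re_d)=-R$, inequality \eqref{eq:landau} shows that \eqref{eq:FP} forces $p\geq\gamma$.
\end{proof}

\begin{rmk}[Second derivatives at infinity]
The corollary remains true if the norm of $u$ in \eqref{eq:FP} contains $x_dD^2u$ in place of $\theta D^2u$. Indeed, Theorem \ref{thm:space} and Lemma \ref{lem:time}, applied to $\jx^\gamma u$, bound $\jx\theta D^2u$ in $\sC^\alpha(\bH_T)$.
\end{rmk}

\subsection{The conditions on the boundary}

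\begin{prop}[Both conditions on $\partial\HH$ are needed]\label{prop:needed}
Theorems \ref{thm:main} and \ref{thm:space} both become false if $b^d\geq\nu$ is weakened to $b^d\geq0$ in Assumption \ref{ass}. They also both become false if the bound on $|A|$ along $\partial\HH$ is omitted.
\end{prop}

\begin{proof}
Let $\sA=x_d\Delta$, $g=0$ and $f=f(x)$. By Lemma \ref{lem:interp}, a solution in $\sX$ would satisfy $u(t,x',0)=tf(x',0)$. This is impossible if $f$ is a compactly supported Lipschitz function whose boundary values are not $C^1$.

For the second assertion, let $m=1+|x_1|$ and
\[
\sA=\theta\Big(\sum_{i<d}\partial_i^2+m\,\partial_d^2\Big)+m\,\partial_1+\partial_d.
\]
All the other conditions hold, with $\Lambda=\jx$. We may use complex-valued functions. For $R\geq2$, let $0\leq\phi(x')\leq1$ be smooth, equal to $1$ near $(R-1)e_1$, and supported within distance $1/R$ of that point. For $\mu\geq1$, put
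\[
\xi=\mu\sqrt R,\qquad E=e^{i\xi(x_1+Rt)-\mu x_d},\qquad u=t\phi E,\qquad f=Lu.
\]
A computation gives
\[
LE=\mu\big(1+(R-m)(i\sqrt R+\mu\theta)\big)E,
\]
and $|R-m|\leq1/R$ on the support of $\phi$. The remainder $f-t\phi LE$ is $E$ times an affine function of $\mu\theta$ whose coefficients do not depend on $\mu$. Hence, if $\mu$ is large enough in terms of $R$,
\[
|f|+\xi^{-1}|Df|+(\xi R)^{-1}|f_t|\leq C\mu\,e^{-\mu x_d/2},
\]
with $C$ independent of $R$. By \eqref{eq:path2}, for each fixed $p\geq0$,
\[
\sup_t\|f(t)\|_\alpha\leq C\mu(\mu R)^{\alpha/2},\qquad\|\jx^pf\|_{\sC^\alpha(\bH_T)}\leq CR^p\mu(\xi R)^{\alpha/2}.
\]
Comparing $\theta\partial_1^2u(T)$ at two points of height $1/\mu$ that differ by $(\pi/\xi)e_1$, we get $\|u(T)\|_{2+\alpha}\geq R\mu(\mu R)^{\alpha/2}/C$. At the point $(R-1)e_1\in\partial\HH$, inequality \eqref{eq:landau} gives
\[
\{u_t\}\geq(\xi R)^\gamma/C=R^{3/2}\mu(\xi R)^{\alpha/2}/C.
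\]
Letting $R\to\infty$ contradicts both \eqref{eq:space} and \eqref{eq:main}.
\end{proof}

\appendix

\section{Degenerate operators with coefficients depending only on time}\label{app}

Here $a(t)$, $b(t)$, $c(t)$ are bounded Borel functions, with $a\geq\delta I$ and $|a|\leq K$. We write $\sA^b_t=x_da(t):D^2+b(t)\cdot D$. We use no result of Section \ref{sec:space} beyond Lemmas \ref{lem:interp} and \ref{lem:max}.

\begin{prop}[An estimate independent of the size of the drift]\label{prop:model}
Suppose that $b^d\geq\nu$ and $c\leq0$. Let $v\in\sX$ solve $v_t=\sA^b_tv+cv+f$ on $[t_0,t_1]\subset[0,T]$, where $f\in\sY$. Suppose that all $v(t)$ and $f(t)$ are supported in one compact subset of $\{0\leq x_d\leq1\}$. Then
\[
\|v(t_1)\|_{2+\alpha}\leq C\Big(\|v(t_0)\|_{2+\alpha}+\sup_t\|f(t)\|_\alpha\Big),\qquad C=C(d,\alpha,\delta,\nu,K,T).
\]
\end{prop}

\subsection{Transition kernels}
Assume for now only that $b^d\geq0$. For $\xi\in\RR^d$, solve the Riccati equation
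\[
\dot\psi=-\sum_{i,j}a^{ij}Z_iZ_j,\qquad Z=(i\xi',-\psi),\qquad\psi(s)=-i\xi_d.
\]
Taking real parts gives $(\operatorname{Re}\psi)'\geq-a^{dd}(\operatorname{Re}\psi)^2$, so $\operatorname{Re}\psi\geq0$ for $t\geq s$. Moreover
\[
(|\psi|^2)'=2\operatorname{Re}\psi\,\Big(\sum_{i,j<d}a^{ij}\xi_i\xi_j-a^{dd}|\psi|^2\Big)\leq2K|\xi|^2|\psi|.
\]
Thus $\psi$ exists for all $t\geq s$, and $|\psi|\leq|\xi|+K|\xi|^2(t-s)$. The function
\[
E^b_{s,t}(x,\xi)=\exp\Big(x\cdot Z(t)+\int_s^tb(r)\cdot Z(r)\,dr\Big)
\]
solves $\partial_tE=\sA^b_tE$, equals $e^{ix\cdot\xi}$ at $t=s$, and has modulus at most $1$ on $\bH$. For $\phi\in C_c^\infty(\RR^d)$, it follows that
\[
G^b_{s,t}\phi(x)=(2\pi)^{-d}\int\hat\phi(\xi)E^b_{s,t}(x,\xi)\,d\xi
\]
is a solution with initial value $\phi$, and all its $x$-derivatives are bounded.

By Lemma \ref{lem:max} and the Riesz theorem, $G^b_{s,t}\phi(x)=\int\phi\,d\pi^b_{s,t}(x)$ for a nonnegative measure $\pi^b_{s,t}(x)$ on $\bH$ of mass at most one. Its characteristic function is $E^b_{s,t}(x,\cdot)$, so its mass is one. We use this measure to define $G^b_{s,t}$ on bounded continuous functions. The formula
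\begin{equation}\label{eq:rep}
v(t)=G^b_{t_0,t}v(t_0)+\int_{t_0}^tG^b_{s,t}f(s)\,ds
\end{equation}
produces a solution in $\sX$ of $v_t=\sA^b_tv+f$ when the data are smooth and compactly supported in $x$, uniformly in $t$. By uniform approximation and Lemma \ref{lem:max}, it holds for every solution in $\sX$ whose data $v(t_0)$ and $f\in\sY$ are compactly supported.

Now suppose that $b^d\geq\nu$, and write $G=G^{\nu e_d}$. Since $Z$ does not depend on $b$,
\[
E^b_{s,t}(x,\xi)=E^{\nu e_d}_{s,t}(x,\xi)\,E_{s,t}^{b-\nu e_d}(0,\xi).
\]
With the probability measure $\mu_{s,t}=\pi_{s,t}^{b-\nu e_d}(0)$ on $\bH$, this says that
\begin{equation}\label{eq:conv}
G^b_{s,t}\phi=\int_{\bH}G_{s,t}\phi^w\,\mu_{s,t}(dw),\qquad\phi^w:=\phi(\cdot+w).
\end{equation}
Translation by $w\in\bH$ does not increase $\sigma_0$. Hence it does not increase the seminorm
\[
[\phi]^\circ=\sup_{x\neq z}\frac{|\phi(x)-\phi(z)|}{\sigma_0(x,z)^\alpha}.
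\]
This is why the size of $b$ does not matter.

\subsection{Derivative estimates}

\begin{lem}[Smoothing by the model operator]\label{lem:G}
Let $b^d\geq\nu$ and $\tau=t-s>0$. For bounded continuous $\phi$ and $k=1,2,3$,
\[
|D^kG^b_{s,t}\phi(x)|\leq C\tau^{\alpha/2}\big(\tau(x_d+\tau)\big)^{-k/2}[\phi]^\circ,\qquad C=C(d,\alpha,\delta,\nu,K).
\]
\end{lem}

\begin{proof}
By \eqref{eq:conv} we may assume $b=\nu e_d$; write $\sA=\sA_t^{\nu e_d}$. By a time shift and the dilation $(t,x)\mapsto(\tau t,\tau x)$, we may assume $s=0$ and $\tau=1$. Let $v(t)=G_{0,t}\phi$. In Steps 1 and 2 we take $\phi\in C_c^\infty(\RR^d)$ and prove
\begin{equation}\label{eq:allD}
\sup_{t_0\leq t\leq1}\|D^kv(t)\|_0\leq C_{k,t_0}\|\phi\|_0\qquad(k\geq0,\ 0<t_0<1).
\end{equation}

\step{1}{Tangential derivatives} Let $e=e_i$ with $i<d$, and put $W=v(t,x+he)-v(t,x-he)$ for $0\leq h\leq1$. Then $W_t=\sM W$, where $\sM=\sA+\delta x_d(\partial_h^2-\partial_i^2)$. Let $y=x_d/h$ and
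\[
\Phi=h^{3/4}(1+\eps e^{-y}),\qquad\eps=\frac{\delta}{16(K+\delta)}.
\]
Using $y^2e^{-y}\leq1$, we find
\begin{align*}
h^{1/4}\sM\Phi&=-\tfrac3{16}\delta y+\eps e^{-y}\Big(a^{dd}y-\nu+\delta y\big(y^2-\tfrac12y-\tfrac3{16}\big)\Big)\\
&\leq-\tfrac18\delta y-\eps\nu e^{-y}\leq-C^{-1}.
\end{align*}
For $t\geq t_0$ we have $|W|\leq2\|v(t_0)\|_0$. Lemma \ref{lem:max}, applied to $\pm(t-t_0)W-C_1\|v(t_0)\|_0\Phi$ with $C_1$ large, gives
\[
\|\nabla_{he}v(t)\|_0\leq C(t-t_0)^{-1}h^{3/4}\|v(t_0)\|_0.
\]
Tangential differences and derivatives of $v$ solve the same equation, so the estimate applies to them as well. Using it on the two halves of $[t_0,t]$ gives
\[
\|\nabla_{he}^2v(t)\|_0\leq C(t-t_0)^{-2}h^{3/2}\|v(t_0)\|_0.
\]
Sum the identity $(2h)^{-1}\nabla_{2he}-h^{-1}\nabla_{he}=(2h)^{-1}\nabla_{he}^2$ over dyadic $h$. This yields $\|\partial_iv(t)\|_0\leq C(t-t_0)^{-2}\|v(t_0)\|_0$. Iteration proves \eqref{eq:allD} for all tangential derivatives.

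\step{2}{Normal derivatives} Let $v_0$ be a tangential derivative of $v$ of any order, and let $v_k=\partial_d^kv_0$. Put
\[
\sB=a^{dd}\partial_d+2\sum_{j<d}a^{jd}\partial_j,\qquad\sT=\sum_{i,j<d}a^{ij}\partial_i\partial_j.
\]
Differentiating the equation gives $(\partial_t-\sA-k\sB)v_k=k\sT v_{k-1}$. With $m(t)=\int_{t_0}^ta^{dd}$, we deduce
\[
\big(\partial_t-\sA-(k+1)\sB\big)(mv_{k+1}+v_k)=(k+1)m\sT v_k+k\sT v_{k-1}-2\sum_{j<d}a^{jd}\partial_jv_k.
\]
Both the right-hand side and the value of $mv_{k+1}+v_k$ at $t_0$ contain at most $k$ normal derivatives. Since $m(t)\geq\delta(t-t_0)$, Lemma \ref{lem:max} and induction on $k$ prove \eqref{eq:allD}.

By bounded pointwise approximation, \eqref{eq:allD} extends to all bounded continuous $\phi$, and then $v$ solves the equation for $t>0$. We shall also use that
\begin{equation}\label{eq:moment}
\int V\,d\pi^{\nu e_d}_{0,t}(x)\leq e^{Ct}V(x)\qquad\text{if }V\geq0\text{ is smooth and }\sA V\leq CV.
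\end{equation}
This follows from Lemma \ref{lem:max}, applied with test functions below $V$. From now on, $[\phi]^\circ\leq1$ and $x'=0$.

\step{3}{Points with $x_d\leq2$} Since $|\phi(z)-\phi(0)|\leq\langle z\rangle$, we can write $\phi-\phi(0)=\sum_{j\geq0}\phi_j$, where $|\phi_j|\leq C2^j$ and $\langle z\rangle\asymp2^j$ on the support of $\phi_j$. Let $Q=[-1,1]^{d-1}\times[0,2]$. By \eqref{eq:moment} with $V=\langle z\rangle^4$, and by \eqref{eq:allD},
\[
\|G_{0,1}\phi_j\|_{C(Q)}\leq C2^{-3j},\qquad\|G_{0,1}\phi_j\|_{C^6(Q)}\leq C2^j.
\]
Interpolation gives $\|G_{0,1}\phi_j\|_{C^3(Q)}\leq C2^{-j}$, and we sum over $j$.

\step{4}{Points with $Y=x_d>2$} Let $V(z)=1+|z-x|^2/Y$. Then $|\phi-\phi(x)|\leq V$ and $\sA V\leq CV$. By \eqref{eq:moment}, the function $\tilde v(t,y)=v(t,x+\sqrt Yy)-\phi(x)$ is bounded by $C$ on $(0,1]\times B_1$. It solves the uniformly parabolic equation
\[
\tilde v_t=(1+Y^{-1/2}y_d)\,a(t):D^2\tilde v+\nu Y^{-1/2}\partial_d\tilde v.
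\]
Bernstein's interior estimate gives $|D^k\tilde v(1,0)|\leq C$ for $k\leq3$. This estimate needs no regularity of $a$ in $t$: if $\chi$ is a space-time cutoff and $\eps$ is small, then $\sum_{k=0}^3\eps^k\chi^{2k}|D^k\tilde v|^2$ is a subsolution. Hence $|D^kv(1,x)|\leq CY^{-k/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
The potential only inserts factors $\exp\int_s^tc\leq1$ into \eqref{eq:rep}, so it suffices to estimate the two terms of that formula. We use the norm
\[
\|\phi\|^\circ=\|\phi\|_0+\|D\phi\|_0+\|x_dD^2\phi\|_0+[D\phi]^\circ+[x_dD^2\phi]^\circ.
\]
Always $\|\phi\|_{2+\alpha}\leq C\|\phi\|^\circ$. For functions supported in $\{x_d\leq1\}$, we also have $[\phi]^\circ\leq C\|\phi\|_\alpha$ and $\|\phi\|^\circ\leq C\|\phi\|_{2+\alpha}$.

\step{1}{The source} Suppose $\|f(s)\|_0+[f(s)]^\circ\leq1$ for all $s$. Let $\tau=t_1-s$, and let $\Psi$ be either $DG^b_{s,t_1}f(s)$ or $x_dD^2G^b_{s,t_1}f(s)$. Lemma \ref{lem:G} gives
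\[
|\Psi|\leq C\tau^{\alpha/2-1},\qquad\sqrt{x_d}\,|D\Psi|\leq C\tau^{\alpha/2-3/2}.
\]
By \eqref{eq:path},
\[
|\Psi(x)-\Psi(z)|\leq C\tau^{\alpha/2-1}\min\{1,\sigma_0(x,z)\tau^{-1/2}\}.
\]
The integral of the right-hand side over $\tau>0$ equals $C\sigma_0(x,z)^\alpha$. Hence $\|\int_{t_0}^{t_1}G^b_{s,t_1}f(s)\,ds\|^\circ\leq C$.

\step{2}{The initial value} Let $g=v(t_0)$, and suppose $\|g\|^\circ\leq1$. We claim that $\|g^w\|^\circ\leq C$ for all $w\in\bH$. Only $[x_dD^2g^w]^\circ$, with $w_d>0$, needs attention. Write $x_dD^2g^w=mH^w$, where $H=x_dD^2g$ and $m=x_d/(x_d+w_d)$. We have $0\leq m\leq1$ and $[H^w]^\circ\leq1$. Since $H=0$ on $\partial\HH$, also $|H^w(x)|\leq(x_d+w_d)^{\alpha/2}$. For $x_d<z_d$, therefore,
\begin{align*}
|m(z)-m(x)|\,|H^w(x)|&\leq\Big(\frac{z_d-x_d}{z_d+w_d}\Big)^\alpha(z_d+w_d)^{\alpha/2}\\
&\leq\Big(\frac{z_d-x_d}{\sqrt{z_d}}\Big)^\alpha\leq C\sigma_0(x,z)^\alpha,
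\end{align*}
which proves the claim. Formula \eqref{eq:rep}, applied with $b=\nu e_d$ to the time-independent function $g^w$, reads
\[
G_{t_0,t_1}g^w=g^w+\int_{t_0}^{t_1}G_{s,t_1}\big(\sA_s^{\nu e_d}g^w\big)\,ds.
\]
By the claim and Step 1, $\|G_{t_0,t_1}g^w\|^\circ\leq C$. Averaging over $w$ as in \eqref{eq:conv} gives $\|G^b_{t_0,t_1}g\|^\circ\leq C$.
\end{proof}

\end{document}
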